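\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Gr}{Gr}

\title{Logarithm laws without exponential mixing}
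\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Borel--Cantelli theorem of Kleinbock and Margulis for distance-like functions on $G/\Gamma$ and exponentially divergent sequences in $G$. Here $G$ is a semisimple Lie group without compact factors and $\Gamma$ is any irreducible lattice. No spectral gap, decay of matrix coefficients, arithmeticity or reduction theory is used. They are replaced by an elementary upper bound for correlations of positive functions and by Moore's ergodicity theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Consider a noncompact hyperbolic manifold of finite volume and dimension $d+1$. D.~Sullivan \cite{Su} showed that a typical geodesic lies at distance at least $r_t$ from a base point for infinitely many $t\in\N$ exactly when $\sum_t e^{-dr_t}=\infty$. The Khinchin--Groshev theorem on systems of linear forms is a dichotomy of the same kind. D.~Kleinbock and G.~Margulis \cite{KM1} traced both to a single theorem on homogeneous spaces. Our purpose is to prove that theorem by elementary means.

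Throughout, $G$ is a connected semisimple Lie group without compact factors, $Z$ is its center, $\Gamma$ is an irreducible lattice, and $\mu$ is the invariant probability measure on $X=G/\Gamma$. A right invariant Riemannian metric on $G$ gives a metric on $X$. We put $\|g\|=\dist(g,Z)$, so that $\|g^{-1}\|=\|g\|$.

\begin{definition}\label{def}
Let $\Delta\colon X\to\R$ be uniformly continuous, and write
\[
A(r)=\{x\in X\mid \Delta(x)\ge r\},\qquad \Phi(r)=\mu\big(A(r)\big).
\]
The function $\Delta$ is \emph{DL} (distance-like) if for some $c,\delta>0$
\begin{equation}\tag{DL}
\Phi(r+\delta)\ge c\,\Phi(r)>0\quad\text{for all } r\ge0 .
\end{equation}
It is \emph{$\varkappa$-DL}, where $\varkappa>0$, if $e^{\varkappa r}\Phi(r)$ stays between two positive constants for $r\ge 0$. A sequence $\{f_t\mid t\in\N\}$ in $G$ is \emph{ED} (exponentially divergent) if
\begin{equation}\tag{ED}
\sup_{t}\sum_{s}e^{-\beta\|f_sf_t^{-1}\|}<\infty\quad\text{for all }\beta>0 .
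\end{equation}
\end{definition}

These are the notions of \cite{KM1}, with two tacit conventions of that paper made explicit; see \S\ref{conv}. Its main result is the following.

\begin{theorem}[{\cite[Theorem 1.8]{KM1}}]\label{main}
Let $\Delta$ be DL, let $\{f_t\}$ be ED, and let $\{r_t\}$ be any sequence of real numbers. Then the set
\[
\{x\in X\mid \Delta(f_tx)\ge r_t\text{ for infinitely many }t\}
\]
is null if $\sum_t\Phi(r_t)$ converges, and has full measure if this series diverges.
\end{theorem}

The logarithm laws are consequences. Fix a Cartan decomposition $\g=\mathfrak k\oplus\mathfrak p$ of the Lie algebra of $G$, a maximal abelian subspace $\fa\subset\mathfrak p$, and a norm $|\cdot|$ on $\g$.

\begin{corollary}[{\cite[Theorems 1.7 and 1.9]{KM1}}]\label{cor}
{\rm(a)} If $z_t\in\fa$ and $\inf_{s\ne t}|z_s-z_t|>0$, then Theorem \ref{main} applies to $f_t=\exp(z_t)$.

{\rm(b)} If $\Delta$ is $\varkappa$-DL and $\fd_+$ is a nonempty open cone in a subspace $\fd\subset\fa$ of dimension $d\ge1$, then
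\[
\limsup_{z\in\fd_+,\ z\to\infty}\frac{\Delta(\exp(z)x)}{\log|z|}=\frac d\varkappa\qquad\text{for almost every }x .
\]
\end{corollary}

\subsection{}
The proof in \cite{KM1}, as corrected in \cite{KM2}, rests on a spectral gap for the action of each simple factor of $G$ on $X$. To obtain this gap, the authors combine the Arithmeticity Theorem, the Burger--Sarnak restriction principle, Vign\'eras' bounds for congruence subgroups, and a result of Furman and Shalom on finite coverings. General estimates for matrix coefficients then give exponential mixing. This is applied to smooth approximations of the sets $A(r)$, and a variance lemma of Schmidt and Sprind\v zuk concludes the argument. The smoothing can be avoided for spherical targets, as in the work of D.~Kelmer and S.~Yu \cite{KY}. However, every proof of Theorem \ref{main} in full generality that we know of needs both the gap and the decay of matrix coefficients.

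Exponential mixing identifies the main term of a correlation exactly. We only need it up to a constant factor, and only from above, which turns out to be much easier. Let $B_r$ be the open ball of radius $r$ about $e\in G$. Write $\mu(\ph)=\int\ph\,d\mu$, $(\ph,\psi)=\mu(\ph\psi)$ and $(g\ph)(x)=\ph(g^{-1}x)$. Call a nonnegative $\ph\in L^2(X)$ \emph{$M$-tame} if $g\ph\le M\ph$ for all $g\in B_1$.

\begin{theorem}\label{corr}
For every $M$ there are $C,\beta>0$ such that, for all $M$-tame $\ph,\psi$ and all $g\in G$,
\[
(g\ph,\psi)\le C\Big(\mu(\ph)\mu(\psi)+e^{-\beta\|g\|}\|\ph\|_2\|\psi\|_2\Big).
\]
\end{theorem}

This follows by iterating one inequality, Proposition \ref{step}, whose proof uses a pigeonhole argument and the Cauchy--Schwarz inequality. Theorem \ref{corr} shows that normalized counts of visits to the targets are bounded in $L^2$. A suitable weak limit of these counts is invariant under a unipotent element, hence constant, and Theorem \ref{main} follows.

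\subsection{}
Several of the ideas below are borrowed. The plan of combining quasi-independence with ergodicity is Sullivan's \cite{Su}. The closest precedent for Proposition \ref{step} is due to T.~Gelander, A.~Levit and G.~Margulis \cite[Theorem 9.3]{GLM}. Using the Zassenhaus lemma, they show that an averaging operator on $G$ has norm less than one on the thin part of $X$. We need an arbitrarily small norm in every direction of $\fa$, including directions inside a single factor, and we get it from the flags of Lemma \ref{flag} without constructing a height function.

The commutator argument in that lemma is the classical one of Zassenhaus and Kazhdan--Margulis \cite{KaM}. Lemma \ref{expand} is a soft form of the expansion estimates in \cite{EMM, EM}, and Lemma \ref{wave} is a version of the wavefront lemma of \cite{EMc}. The iteration of a two-norm inequality is familiar from \cite{LY}, and the invariance of a weak limit is modeled on the proof of the Howe--Moore theorem \cite{HM}. No result of these papers is assumed.

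The two geometric lemmas are proved in \S2, Theorem \ref{corr} in \S3, and Theorem \ref{main} with its corollary in \S4. Some comments are collected in \S5.

\section{Short elements of stabilizers and expansion of subspaces}

\subsection{}\label{prelim}
Besides the basic structure theory of semisimple groups, we use two textbook facts.
\begin{itemize}
\item[(I)] The group $\Gamma\cap Z$ has finite index in $Z$, and $\Gamma\cap N\subset Z$ for every proper connected normal subgroup $N$ of $G$ \cite[Corollaries 5.17 and 5.21]{R}. The second property is one of the equivalent definitions of irreducibility.
\item[(II)] (Moore's theorem \cite{Mo}, \cite[Theorem 2.2.6]{Zi}.) If $Z$ is finite and $u\in G$ generates an unbounded subgroup, then every $u$-invariant function in $L^2(X)$ is constant.
\end{itemize}

Dividing $G$ and $\Gamma$ by $\Gamma\cap Z$ changes neither $X$ nor $\|\cdot\|$. So by (I) we may assume from now on that $Z$ is finite. Then $K=\exp\mathfrak k$ is a compact group and $G=K\exp(\fa)K$. We abbreviate $\Ad(g)v$ to $gv$. We take $|\cdot|$ to be the usual Euclidean norm on $\g$, for which $K$ acts orthogonally and $\ad\fa$ consists of symmetric operators. All right invariant Riemannian metrics on $G$ are bi-Lipschitz equivalent, so we may use the one defined by this norm.

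Put $n=\dim G$. For $x\in X$ and $r>0$ let
\[
\Lambda_x(r)=\{v\in\g\mid 0<|v|<r,\ \exp(v)x=x\},\qquad T_r=\{x\in X\mid \Lambda_x(r)\ne\varnothing\}.
\]
Thus $T_r$ is the $r$-thin part of $X$. In this section $\h$ is a simple ideal of $\g$, $p\colon\g\to\h$ is the projection along the other simple ideals, and $\Gr(\h)$ is the set of \emph{nonzero proper} linear subspaces of $\h$.

\begin{lemma}\label{flag}
One can assign to each $x\in X$, in a Borel way, a set $\F_x\subset\Gr(\h)$ with at most $n$ elements so that the following holds. For every bounded $Q\subset G$ there is $\eta>0$ such that
\[
g\F_x\cap\F_{gx}\neq\varnothing\qquad\text{for all }g\in Q,\ x\in T_\eta .
\]
\end{lemma}

\begin{proof}
For small $v,w\in\g$ write $\exp(w)\exp(v)\exp(-w)\exp(-v)=\exp(y)$. The smooth function $y=y(v,w)$ vanishes when $v=0$ or $w=0$, so $y=O(|v||w|)$. If $y=0$, then $e^{\ad w}v=v$, which for small $w$ forces $[w,v]=0$. Fix $\rho>0$ such that this holds, with $|y|\le|w|/2$, whenever $|v|,|w|<\rho$. We also require that $\exp$ be injective on the ball of radius $\rho$, with image meeting $Z$ only in $e$.

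Let $W_x(r)$ be the span of $p(\Lambda_x(r))$, and let $\F_x$ consist of the nonzero spaces among the $W_x(r)$, $0<r\le\rho$. They are nested, so there are at most $n$ of them. They depend on $x=g\Gamma$ in a Borel way, because the stabilizer of $x$ is enumerated by the continuous functions $g\mapsto g\gamma g^{-1}$, $\gamma\in\Gamma$.

Every $w\in\Lambda_x(\rho)$ has $p(w)\ne0$. Otherwise $\exp(w)$ would lie in a conjugate of $\Gamma$ and in the connected normal subgroup with Lie algebra $\ker p$, and so would be central by (I). Suppose that the finite set $\Lambda_x(\rho)$ is nonempty, and let $w$ be a shortest element. For any $v\in\Lambda_x(\rho)$ the commutator $\exp(y)$ fixes $x$ and $|y|<|w|$. Hence $y=0$ and $[w,v]=0$. Thus $W_x(\rho)$ centralizes $p(w)\neq0$ and is a proper subspace of $\h$. This shows that $\F_x\subset\Gr(\h)$.

Finally, let $L\ge1$ bound the norms of $\Ad g^{\pm1}$ for $g\in Q$, and put $\eta=\rho L^{-2n}$. If $x\in T_\eta$, the $n+1$ nested spaces $W_x(\rho L^{-2j})$, $0\le j\le n$, are nonzero, so two consecutive ones coincide. That is, $W_x(r/L)=W_x(rL)\ne0$ for some $r\le\rho/L$. For $g\in Q$ we have
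\[
gW_x(r/L)\subset W_{gx}(r)\subset gW_x(rL),
\]
and therefore $W_{gx}(r)=gW_x(r)$.
\end{proof}

For $W\in\Gr(\h)$, let $J(g,W)$ be the factor by which $g\colon W\to gW$ multiplies Euclidean volume. Then
\begin{equation}\label{cocycle}
J(g,W)\,J(g^{-1},gW)=1 .
\end{equation}
For $z\in\fa$ consider the random element $\xi_z=\omega\exp(z)\omega'$, where $\omega,\omega'$ are independent and distributed according to normalized Haar measure on $B_2$. Note that $\xi_z^{-1}$ has the law of $\xi_{-z}$.

\begin{lemma}\label{expand}
As $|p(z)|\to\infty$, the probability $\Prob\big(J(\xi_z,W)\le1\big)$ tends to $0$ uniformly in $W\in\Gr(\h)$.
\end{lemma}

\begin{proof}
Given sequences $z_i$, $W_i$ with $|p(z_i)|\to\infty$, it suffices to show that $J(\xi_{z_i},W_i)\to\infty$ almost surely along a subsequence. We may assume that $W_i$ is represented by a unit vector $\mathbf w_i\in\bigwedge^j\h$ with $j$ fixed, and that $\mathbf w_i\to\mathbf w$. Then $J(g,W_i)=|g\mathbf w_i|$.

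Since $\h$ is simple, the subspace represented by $\mathbf w$ is not $G$-invariant. By complete reducibility there is therefore an equivariant projection $\pi$ of $\bigwedge^j\h$ onto a nontrivial irreducible submodule $V$ with $\pi\mathbf w\ne0$. The kernel of the action of $\g$ on $V$ is $\ker p$, and $\fa$ acts by real diagonalizable operators of trace zero. So the largest eigenvalue of $z_i$ on $V$ tends to $+\infty$, and with it the norm $N_i$ of $\exp(z_i)|_V$. Passing to a subsequence, we have $N_i^{-1}\exp(z_i)|_V\to D\neq0$, and then
\[
N_i^{-1}\,\pi(\xi_{z_i}\mathbf w_i)\longrightarrow\omega D\omega'\pi\mathbf w .
\]
The orbit $G\pi\mathbf w$ spans $V$, so the real analytic map $\omega'\mapsto D\omega'\pi\mathbf w$ on the connected group $G$ is not identically zero. It is thus nonzero almost everywhere, and $|\xi_{z_i}\mathbf w_i|\to\infty$ almost surely.
\end{proof}

\section{Averaging operators and upper bounds for correlations}

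Let $S_r\ph=\vol(B_r)^{-1}\int_{B_r}\omega\ph\,d\omega$, where $\vol$ and $d\omega$ refer to Haar measure. The operator $S_r$ is a self-adjoint contraction of $L^2(X)$ which preserves positivity and integrals.

\begin{proposition}\label{step}
For every $\eps>0$ there are $R,C>0$ such that
\[
\|S_2\exp(z)S_2\ph\|_2\le\eps\|\ph\|_2+C\mu(\ph)
\]
for all $z\in\fa$ with $|z|=R$ and all nonnegative $\ph\in L^2(X)$.
\end{proposition}

\begin{proof}
Choose $R$ so that, for each simple ideal $\h$, the probability in Lemma \ref{expand} is at most $\eps^2/(4n)$ when $|p(z)|\ge R/n$. Choose $\eta$ so that Lemma \ref{flag} holds for each $\h$ with $Q=B_{R+4}$. Given $z$ with $|z|=R$, fix an ideal $\h$ with $|p(z)|\ge R/n$ and write $\xi=\xi_z$. We have to bound
\[
(S_2\exp(z)S_2\ph,\psi)=\E\int_X\ph(x)\psi(\xi x)\,d\mu(x)
\]
for $\psi\ge0$ with $\|\psi\|_2=1$. We split the integral according to whether $x\in T_\eta$.

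If $x\notin T_\eta$, the fibers of the map $B_2\to X$, $\omega\mapsto\omega x$, are uniformly separated, so their cardinality is bounded in terms of $\eta$. Hence $S_2\psi'(x)\le C\mu(\psi')$ for every $\psi'\ge0$. Taking $\psi'=\exp(-z)S_2\psi$ gives $\E\,\psi(\xi x)\le C\mu(\psi)\le C$. So the complement of $T_\eta$ contributes at most $C\mu(\ph)$.

Put $\chi(x,g)=1$ if $J(g,W)\le1$ for some $W\in\F_x$, and $\chi(x,g)=0$ otherwise. By the choice of $R$,
\[
\E\,\chi(x,\xi^{\pm1})\le\eps^2/4\qquad\text{for all }x\in X .
\]
If $x\in T_\eta$, Lemma \ref{flag} gives $W\in\F_x$ with $\xi W\in\F_{\xi x}$, and then \eqref{cocycle} shows that
\[
1\le\chi(x,\xi)+\chi(\xi x,\xi^{-1}).
\]
In words, each step from a thin point is improbable when viewed from at least one of its two ends. Insert this inequality in the integral and substitute $y=\xi x$ in the second term. The contribution of $T_\eta$ is then at most
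\[
\E\int\big[\chi(x,\xi)\ph(x)\big]\,\psi(\xi x)\,d\mu(x)+\E\int\ph(\xi^{-1}y)\,\big[\chi(y,\xi^{-1})\psi(y)\big]\,d\mu(y).
\]
By the Cauchy--Schwarz inequality for $\Prob\times\mu$, each term is at most $\frac\eps2\|\ph\|_2$.
\end{proof}

To iterate this estimate, we need to insert an average in the middle of a long translation. For a unit vector $z\in\fa$ write $a_s=\exp(sz)$.

\begin{lemma}\label{wave}
There is a neighborhood $U$ of $e$, independent of $z$, such that $a_{s'}Ua_s\subset B_1a_{s+s'}B_1$ for all $s,s'\ge0$.
\end{lemma}

\begin{proof}
Write $\g=\g_-\oplus\g_+$, where $\g_+$ is the sum of the eigenspaces of $\ad z$ with positive eigenvalues and $\g_-$ is the sum of the others. The products $\exp(v_-)\exp(v_+)$ with $v_\pm\in\g_\pm$ and $|v_\pm|<1$ cover a neighborhood of $e$. Only finitely many decompositions occur as $z$ varies, so one neighborhood $U$ serves for all of them. Now
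\[
a_{s'}\exp(v_-)\exp(v_+)a_s=\exp(a_{s'}v_-)\,a_{s+s'}\exp(a_{-s}v_+),
\]
and both $a_{s'}v_-$ and $a_{-s}v_+$ have norm less than $1$.
\end{proof}

\subsection{Proof of Theorem \ref{corr}}
Constants implied by $\ll$ depend only on $G$, $\Gamma$ and $M$. The operator $S_2S_1$ is the average of translations by a random element $\zeta$, which lies in $U$ with a fixed positive probability. When it does, $a_{s'}\zeta a_s=\sigma a_{s+s'}\tau$ with $\sigma,\tau\in B_1$. We have $\tau\ph\ge\ph/M$ by tameness. Since $B_2\sigma\supset B_1$, we also have $S_2\sigma\ge\frac{\vol B_1}{\vol B_2}S_1$ on nonnegative functions. Discarding the event $\zeta\notin U$, we obtain the pointwise bound
\begin{equation}\label{insert}
S_1a_{s+s'}\ph\le C_0\,(S_2a_{s'}S_2)\,S_1a_s\ph\qquad(s,s'\ge0),
\end{equation}
where $C_0$ depends only on $G$ and $M$.

Apply Proposition \ref{step} with $\eps=1/(2C_0)$, and take $s'=R$ in \eqref{insert}. As $\mu(S_1a_s\ph)=\mu(\ph)$, this gives
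\[
\|S_1a_{s+R}\ph\|_2\le\tfrac12\|S_1a_s\ph\|_2+C_0C\mu(\ph).
\]
Starting from the trivial bound $\|S_1a_s\ph\|_2\le\|\ph\|_2$ for $0\le s<R$, we get by induction
\begin{equation}\label{half}
\|S_1a_s\ph\|_2\ll\mu(\ph)+2^{-s/R}\|\ph\|_2\qquad(s\ge0).
\end{equation}
Replacing $z$ by $-z$ gives the same estimate for $S_1a_{-s}\psi$.

Now write $g=ka_{2s}k'$ with $k,k'\in K$, $s\geq0$ and a suitable $z$. Since $K$ lies in a power of $B_1$, tameness gives $(g\ph,\psi)\ll(a_{2s}\ph,\psi)$. By Lemma \ref{wave} and tameness, $(a_{2s}\ph,\psi)\le M^2(a_s\zeta a_s\ph,\psi)$ for every $\zeta\in U$. Averaging as before,
\[
(g\ph,\psi)\ll(a_sS_1S_1a_s\ph,\psi)\le\|S_1a_s\ph\|_2\,\|S_1a_{-s}\psi\|_2\ll\mu(\ph)\mu(\psi)+2^{-s/R}\|\ph\|_2\|\psi\|_2 .
\]
The last step uses \eqref{half}, together with $\mu(\ph)\le\|\ph\|_2$ and $\mu(\psi)\le\|\psi\|_2$ for the cross terms. Since $\|g\|\le2s+O(1)$, the theorem holds with $\beta=(\log2)/(2R)$.\qed

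\section{The Borel--Cantelli property}

\subsection{}
The convergence case of Theorem \ref{main} is the easy half of the Borel--Cantelli lemma. So put $A_t=A(r_t)$ and $m_t=\mu(A_t)$, and assume that $\sum m_t=\infty$. For $I\subset\N$ write $m(I)=\sum_{t\in I}m_t$. Implied constants may now depend on $\Delta$ and $\{f_t\}$ as well.

After dividing $\Delta$ and $r_t$ by $\delta$, we may assume that $\delta=1$. For $r<0$ we have $\Phi(r+1)\ge\Phi(1)>0$. So, with a smaller $c\in(0,1)$,
\begin{equation}\label{dl}
\Phi(r+1)\ge c\,\Phi(r)\qquad\text{for all }r\in\R .
\end{equation}
Let $\osc(g)=\sup_x|\Delta(gx)-\Delta(x)|$. Since $\dist(gx,x)\le\dist(g,e)$, uniform continuity gives $\osc(g)\to0$ as $g\to e$. Being subadditive, $\osc$ is bounded on bounded subsets of $G$.

\begin{lemma}\label{moment}
For every finite $I\subset\N$ one has $\big\|\sum_{t\in I}f_t^{-1}1_{A_t}\big\|_2^2\ll m(I)^2+m(I)$.
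\end{lemma}

\begin{proof}
Put $\ph_t=(c/2)^{\max(r_t-\Delta,\,0)}$. Then $1_{A_t}\le\ph_t\le1$. Also $g\ph_t\le(2/c)^{\osc(g)}\ph_t$, so all the $\ph_t$ are $M$-tame with the same $M$. By \eqref{dl},
\[
\|\ph_t\|_2^2\le\mu(\ph_t)\le\sum_{j\ge0}(c/2)^j\,\Phi(r_t-j-1)\le\frac2c\,m_t .
\]
Theorem \ref{corr} and the inequality $\sqrt{m_sm_t}\le m_s+m_t$ now give
\[
(f_t^{-1}1_{A_t},f_s^{-1}1_{A_s})\le(f_sf_t^{-1}\ph_t,\ph_s)\ll m_sm_t+e^{-\beta\|f_sf_t^{-1}\|}(m_s+m_t).
\]
Sum over $s,t\in I$ and use (ED).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first find a direction contracted by $f_t$. Write $f_t=k_t\exp(z_t)k_t'$ with $k_t,k_t'\in K$ and $z_t\in\fa$. By (ED), $|z_t|\to\infty$, so there are roots $\alpha_t$ with $\alpha_t(z_t)\to-\infty$. Choose $v_t\in\g$ so that $k_t'v_t$ is a unit vector in the root space of $\alpha_t$. Then $|f_tv_t|=e^{\alpha_t(z_t)}\to0$, and $u_t=\exp(v_t)$ satisfies
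\begin{equation}\label{contract}
f_tu_tf_t^{-1}\to e .
\end{equation}

The $v_t$ lie in the compact set of $\ad$-nilpotent unit vectors. This set contains a point $v$ such that $m(\{t\mid v_t\in O\})=\infty$ for every neighborhood $O$ of $v$; otherwise a finite subcover would give $m(\N)<\infty$. So for each $j\in\N$ there is a finite set
\[
I_j\subset\{t\ge j\mid |v_t-v|<1/j\}\qquad\text{with}\quad m(I_j)\ge1 .
\]
The element $u=\exp(v)$ generates an unbounded subgroup, because $\Ad u$ is unipotent and nontrivial.

Let $h_t=\min\big(1,\max(\Delta-r_t,0)\big)$. Then $1_{A(r_t+1)}\le h_t\le1_{A_t}$, and $gh_t-h_t$ vanishes outside $A_t\cup gA_t$. Therefore
\begin{equation}\label{ht}
c\,m_t\le\mu(h_t)\le m_t,\qquad\|gh_t-h_t\|_1\le2\osc(g)\,m_t .
\end{equation}
By Lemma \ref{moment}, the functions
\[
H_j=\frac1{m(I_j)}\sum_{t\in I_j}\tilde h_t,\qquad\text{where }\tilde h_t=f_t^{-1}h_t,
\]
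are bounded in $L^2(X)$. Let $H$ be a weak limit of a subsequence. Then $\mu(H)\ge c$.

We claim that $uH=H$. Take $\psi\in C_c(X)$. Since $u_t\tilde h_t=f_t^{-1}(f_tu_tf_t^{-1})h_t$, we get from \eqref{ht}
\begin{align*}
|(u\tilde h_t-\tilde h_t,\psi)|&\le|(\tilde h_t,u^{-1}\psi-u_t^{-1}\psi)|+|(u_t\tilde h_t-\tilde h_t,\psi)|\\
&\le m_t\Big(\|u^{-1}\psi-u_t^{-1}\psi\|_\infty+2\osc(f_tu_tf_t^{-1})\|\psi\|_\infty\Big).
\end{align*}
By \eqref{contract} and the choice of $I_j$, the last bracket tends to $0$ as $j\to\infty$, uniformly in $t\in I_j$. Hence $(uH_j-H_j,\psi)\to0$, which proves the claim. By Moore's theorem, $H$ is a constant, and this constant is at least $c$.

Finally, let $Y_N$ be the set of $x$ with $f_tx\notin A_t$ for all $t\ge N$. For $j\ge N$ the function $H_j$ vanishes on $Y_N$. So $c\,\mu(Y_N)\le(H,1_{Y_N})=0$ for every $N$, and almost every $x$ satisfies $f_tx\in A_t$ infinitely often.\qed

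\subsection{Proof of Corollary \ref{cor}}
(a) Since $\Ad$ is bounded on $B_1$ and trivial on $Z$, the logarithm of the operator norm of $\Ad g$ is $O(1+\|g\|)$. For $g=\exp(z)$ with $z\in\fa$, this logarithm is the largest value of a root at $z$. Hence $|z|\ll1+\|\exp(z)\|$. By the separation hypothesis, any ball of radius $r\ge1$ in $\fa$ contains $O(r^{\dim\fa})$ of the points $z_s$, and (ED) follows.

(b) Let $\Sigma$ be the set of points of norm at least $1$ in some lattice of $\fd$. For $b>0$ and $z\in\Sigma$, the number $\Phi(b\log|z|)$ is comparable to $|z|^{-b\varkappa}$. If $b=d/\varkappa$, the sum of these numbers over $\Sigma\cap\fd_+$ diverges, and (a) gives the lower bound. If $b>d/\varkappa$, the sum over $\Sigma$ converges. Then, for almost every $x$, we have $\Delta(\exp(z)x)<b\log|z|$ for all but finitely many $z\in\Sigma$. This gives the upper bound, because $\fd$ lies within bounded distance of $\Sigma$ and $\osc$ is bounded on bounded sets.\qed

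\section{Concluding remarks}

\subsection{}\label{conv}
Definition \ref{def} differs from the wording of \cite{KM1} in two places. First, we have written the positivity of $\Phi$ into (DL). It is treated as part of that condition in \cite[\S\S4.2--4.3]{KM1}.

Second, $\|g\|$ is defined there as $\dist(g,e)$. If $Z$ is finite, this gives the same ED sequences as $\dist(g,Z)$. If $Z$ is infinite, the proof in \cite[\S4.3]{KM1} uses (ED) in $G/Z$, which is our condition, and the theorem has to be read in this way. Indeed, let $G$ be the universal cover of $SL_2(\R)$ and let $\Gamma$ be the preimage of $SL_2(\mathbb Z)$. A sufficiently sparse sequence in $Z$ satisfies (ED) with $\dist(\cdot,e)$ in place of $\|\cdot\|$, but it acts trivially on $X$.

\subsection{}
The applications in \cite[\S\S5--9]{KM1} concern geodesics and flats in locally symmetric spaces, the Khinchin--Groshev theorem and Skriganov's conjecture. Their dynamical input is Corollary \ref{cor}, so they too become independent of the spectral gap. The verification there that particular functions are $\varkappa$-DL is a separate matter, which we have not touched.

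We have not reproved the spectral gap itself \cite[Theorem 1.12]{KM1}, nor the almost sure two-sided estimate for the number of visits \cite[Theorem 4.3]{KM1}. The weak limit argument gives no rate, and it would be interesting to know whether that estimate also has an elementary proof.

\end{document}
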